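\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{The torsion of unchained polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rotating regular $N$-gon of equal masses carries $N-1$ vertical travelling waves. Chenciner and F\'ejoz \cite{CF} proposed to continue each of them into a Lyapunov family, with the rotation of the frame as a parameter. They found a positive torsion in cases with $N\le 6$. They expected the torsion never to be negative, and absolute minimization of the action to be of use only for the highest frequency.

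In the first part we prove that, for every $N$, each wave generates a unique analytic family in its symmetry class, and we compute the torsion. One of the families merely tilts the polygon.

The second part deals with the other $N-2$ families. All but $O(\log N)$ of them have positive torsion and start as the unique absolute minimizers of the action. The torsion of the maximal chain family is positive up to nine bodies and \emph{negative} from ten bodies on. This family then starts as a saddle and moves away from the inertial frame. We deduce that minimizers under Yu's topological constraints are in general neither unique nor continuous, which answers two questions of \cite{Y}.

Finally, a Galois conjugation shows that, for large $N$, none of the $N-2$ torsions vanishes. Each of these families thus contains a dense set of spatial choreographies.
\end{abstract}

\tableofcontents

\section*{THE VERTICAL FAMILIES\\ OF THE REGULAR $N$-GON}
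\addcontentsline{toc}{section}{THE VERTICAL FAMILIES OF THE REGULAR $N$-GON}

\section{Vertical Lyapunov families and their torsion}

\subsection{Symmetric motions}

Consider $N\ge3$ unit masses in $\R^3=\C\times\R$, labelled by $\Z/N\Z$. Put $\theta_j=2\pi j/N$ and $\rho_j=2\sin(\theta_j/2)$ for $1\le j\le N-1$. The vertical frequencies $\omega_l\ge0$ of the polygon of radius 1, and their ratios $\mu_l$, are given by
$$\omega_l^2=\sum_{j=1}^{N-1}\frac{1-\cos l\theta_j}{\rho_j^3},\qquad \mu_l=\frac{\omega_l}{\omega_1}\qquad(l\in\Z).$$
They are even and $N$-periodic in $l$, and $\omega_1$ is the angular velocity of the polygon.

Fix $1\le k\le N/2$ and $\eta=\pm1$, and write $m=\eta k$. When $k=N/2$ the sign $\eta$ plays no role. For $\nu>0$ we look at motions
\begin{equation}\label{ansatz}
x_j(t)=\bigl(e^{i(\nu t+\theta_j)}u(t+m\theta_j),\ z(t+m\theta_j)\bigr),
\end{equation}
where
$$u(t)=R\sum_{n\in\Z}a_ne^{int},\qquad z(t)=R\sum_{q\ge1}b_q\cos qt,\qquad R=(\omega_1/\nu)^{2/3},$$
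and the coefficients $a_n,b_q$ are real. Let $\tilde\Lambda$ be the Hilbert space of such pairs $(u,z)$ of class $H^1$. Let $\Lambda$ be the subspace in which only even $n$ and odd $q$ occur. Seen in a frame rotating with frequency $\varpi=\nu-r/s$, the elements of $\Lambda$ are the $G_{r/s}(N,k,\eta)$-symmetric loops of \cite{CF}, with vertical frequency 1.

The action per body and per unit of time is
$$\cA_\nu(u,z)=\Bigl\langle \frac12|\dot u+i\nu u|^2+\frac12\dot z^2+\frac12\sum_{j=1}^{N-1}\frac1{\|x_j-x_0\|}\Bigr\rangle,$$
where $\langle\cdot\rangle$ is the mean over $t\in[0,2\pi]$. By symmetric criticality \cite{P}, its collision-free critical points in $\Lambda$ or $\tilde\Lambda$ are solutions of Newton's equations. One of them, $u=R$, $z=0$, will be called \emph{the polygon}. Along it, $z=\cos t$ solves the vertical variational equation exactly when $\nu$ equals
$$\nu_0=\omega_1/\omega_k .$$

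\subsection{What is known about the vertical families}

In \cite{CF}, local existence is deduced from the Lyapunov and Weinstein--Moser theorems, under non-resonance conditions which are checked for small $N$. The case $N=3$ is studied in \cite{Ma,CF2}, and the Hip-Hop case $k=N/2$ in \cite{BCPS}. Garc\'ia-Azpeitia and Ize \cite{GI} obtain bifurcating continua for all $N$ by equivariant degree. That method does not give a curve, and does not say whether $\nu$ varies.

The variation of $\nu$ is the \emph{torsion}. When it is present, the family contains infinitely many choreographies in the inertial frame. This is the mechanism behind the numerical work \cite{CDG}. The appendix of \cite{CF} computes the torsion for $N\le6$ under a regularity hypothesis, and asserts that it cannot be negative.

Two global questions are asked in \cite{CF}: does the family reach $\varpi=0$, and is $\varpi$ monotone along it? For $N=3$ the continuation to the Eight is proved, with a computer, in \cite{CGHLM}. Minimization gives solutions for whole intervals of $\varpi$: see \cite{TV} for the Hip-Hops and \cite{Y} for the chains. Yu asks whether his minimizers are unique, and whether they depend continuously on the rotation \cite[questions (III) and (IV)]{Y}. For the three-body Eight in the inertial frame, uniqueness of the minimizer is proved in \cite{E}.

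We borrow two ideas. Comparing the action with a quadratic form, through convexity in the squared distances, goes back to \cite{BT} and \cite{CF}. Taking finite differences of the $\omega_l^2$ goes back to \cite{PW,Mo,CF}.

\subsection{Statements}

\begin{theorem}\label{thm:exist}
For every $(N,k,\eta)$ there is a real-analytic curve $\varepsilon\mapsto(\nu(\varepsilon),u_\varepsilon,z_\varepsilon)$ of collision-free solutions in $\Lambda$, which passes through the polygon at $\varepsilon=0$ and satisfies
$$b_1=\varepsilon,\qquad \nu(\varepsilon)=\nu_0\bigl(1+\gamma\varepsilon^2+O(\varepsilon^4)\bigr).$$
For $\nu$ near $\nu_0$, every solution in $\Lambda$ close to the polygon is the polygon or lies on this curve. For small $\varepsilon\ne0$ these solutions are strict local minimizers of $\cA_\nu$ in $\Lambda$ if $\gamma>0$, and saddles of index one if $\gamma<0$.
\end{theorem}

We call this curve the family $S(N,k,\eta)$, and $\gamma=\gamma(N,k,\eta)$ its torsion. The family $S(N,1,+1)$ is obtained by tilting the plane of the polygon, and has $\nu\equiv1$. The other $N-2$ families will be called \emph{non-trivial}. Much of their behaviour is decided by the inequality
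\begin{equation}\label{M}
\omega_{2k-\eta}+\omega_1<2\omega_k .\tag{M}
\end{equation}

\begin{theorem}\label{thm:torsion}
\begin{enumerate}
\item[(a)] Condition \eqref{M} implies $\gamma>0$. It holds if $\eta=+1$ and $k\ge2$, and also if $\eta=-1$ and $k\ge\pi^3\log 2N$.
\item[(b)] $\gamma(N,1,-1)$ is positive for $3\le N\le9$ and negative for every $N\ge10$. For each fixed $k$, $\gamma(N,k,-1)<0$ when $N$ is large.
\item[(c)] There is $N_0$ such that, for $N\ge N_0$, every non-trivial family has $\gamma\neq0$.
\end{enumerate}
\end{theorem}

The family $S(N,1,-1)$ is the maximal chain family of \cite{CF}. It starts at $\nu=1$, while the chain with $N-1$ lobes lives at $\nu=N-1$. By (b), it starts in the wrong direction as soon as $N\ge10$. \emph{For these $N$, the two global questions of \cite{CF} cannot both have a positive answer.}

The constrained problem of \cite{Y} concerns the $2\pi$-periodic choreographies $q_j(t)=(h(t+\theta_j),z(t+\theta_j))$ with $h(-t)=\overline{h(t)}$ and with $z$ even of mean zero. The signs of $\operatorname{Im}h(\pi j/N)$, $1\le j\le N-1$, are prescribed. One minimizes the action, in a frame rotating with frequency $\varpi$, over the weak closure of the collision-free loops with these signs. Let $\cC$ be the class in which all the signs are negative. It contains the polygon $h=Re^{-it}$.

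\begin{theorem}\label{thm:min}
\begin{enumerate}
\item[(a)] Assume \eqref{M}. For $\nu\le\nu_0$, the absolute minimizers of $\cA_\nu$ in $\Lambda$ are the polygon and its opposite. There is $\nu_1>\nu_0$ such that, for $\nu_0<\nu<\nu_1$, they are exactly the four loops $(\pm u_\varepsilon,\pm z_\varepsilon)$ with $\nu(\varepsilon)=\nu$.
\item[(b)] Let $N\ge10$. There is $\varpi_c\in(1,2)$ with the following properties. For $1<\varpi<\varpi_c$, the polygon is the only minimizer in $\cC$. For $\varpi_c<\varpi<2$, it is not a minimizer. At $\varpi_c$, it is a minimizer, and there is a second one. No choice of minimizers is continuous at $\varpi_c$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:choreo}
If $\gamma\ne0$, the solutions which are non-planar simple choreographies in the inertial frame are dense in $S(N,k,\eta)$. This is the case, for every $N$, of the families with $\eta=+1$ and of the maximal chain family, the trivial family being excluded. For $N\ge N_0$ it is the case of all non-trivial families.
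\end{corollary}

The limits of these results are the following. The families are constructed near the polygon only, and we do not prove that they reach the chains. We have not computed $N_0$. Finitely many cases with $\eta=-1$ and $k\ge2$ therefore remain, in which we do not exclude $\gamma=0$; formula \eqref{T} below decides any given one.

\section{Infinitesimal continuation}

\subsection{The vertical frequencies}

Since $2\omega_1^2=\sum_j1/\rho_j$, the formula
$$\E f=\frac1{2\omega_1^2}\sum_{j=1}^{N-1}\frac{f(\theta_j)}{\rho_j}$$
defines a mean value with positive weights. Let $P_l(\theta)=\sin(l\theta/2)/\sin(\theta/2)$. Then $P_{1+l}P_{1-l}=1-P_l^2$, and
\begin{equation}\label{EP}
\E P_l^2=\mu_l^2,\qquad \E(P_{1+l}P_{1-l})=1-\mu_l^2 .
\end{equation}
We have $|P_{l+l'}|\le|P_l|+|P_{l'}|$. Moreover $|\sin nx|<n|\sin x|$ when $n\ge2$ and $\sin x\ne0$. Hence
\begin{equation}\label{sub}
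\mu_{l+l'}\le\mu_l+\mu_{l'},\qquad \mu_{nk}<n\mu_k\quad(n\ge2).
\end{equation}

Put $g_l=\sum_j\cos(l\theta_j)/\rho_j$, so that $g_0=2\omega_1^2$ and $\E\cos l\theta=g_l/g_0$. From $2(1-\cos\theta_j)=\rho_j^2$ we get
\begin{equation}\label{g1}
\omega_{l+1}^2-2\omega_l^2+\omega_{l-1}^2=g_l .
\end{equation}
One more difference gives a closed form:
\begin{equation}\label{g2}
g_l-g_{l+1}=\sum_{j=1}^{N-1}\sin\frac{(2l+1)\pi j}N=C_l,\qquad C_l:=\cot\frac{(2l+1)\pi}{2N}.
\end{equation}

\begin{lemma}\label{concave}
The sequence $\omega_l$ is strictly increasing for $0\le l\le N/2$, and strictly concave for $0\le l\le N$.
\end{lemma}

\begin{proof}
Monotonicity is known \cite{CF}; here is a short argument. Let $p=[N/2]$ and $D_l=\omega_{l+1}^2-\omega_l^2$. Then $D_0>0$ and $D_l-D_{l-1}=g_l$. By \eqref{g2}, $g_l$ is decreasing for $0\le l\le p$. Suppose that $D_l\le0$ for a first index $l\le p-1$. Then $g_l<0$, so $g_l,\dots,g_p$ are all negative, and $D_p<D_{p-1}\le0$. But $D_p=0$ if $N$ is odd, and $D_p=-D_{p-1}$ if $N$ is even. This is a contradiction.

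Since $\omega_{N-l}=\omega_l$, it remains to prove $\omega_{l+1}+\omega_{l-1}<2\omega_l$ for $1\le l\le p$. For $l=1$ this is \eqref{sub}. For $l=p$ it follows from monotonicity.

Let $2\le l\le p-1$. Let $L$ be the affine function equal to $\omega_{l-1}$ at $l-1$ and to $\omega_l$ at $l$, and put $\varphi(i)=\omega_i^2-L(i)^2$. The second difference of $\varphi$ at $i$ is $g_i$ minus a constant, so it decreases strictly for $1\le i\le l$. Suppose $\varphi(l+1)\ge0$. The second difference at $l$ is then non-negative, so $\varphi$ is strictly convex on $\{0,\dots,l\}$. As $\varphi$ vanishes at $l-1$ and $l$, we get $\varphi(0)>0$, whereas $\varphi(0)=-L(0)^2$. Thus $\omega_{l+1}^2<L(l+1)^2$. Finally $L(l+1)=2\omega_l-\omega_{l-1}$ is positive.
\end{proof}

\subsection{The action in a rotating frame}

We use the parameter $\tau=1/\nu$, so that $\nu_0$ corresponds to $\tau=\mu_k$. We regard $\cB_\tau=\cA_\nu/(R\nu)^2$ as a function of the coefficients $a_n,b_q$. Define
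$$H(\theta,t)=\sum_na_nP_{1+nm}(\theta)e^{int},\qquad Z(\theta,t)=\sum_qb_qP_{qk}(\theta)\sin qt .$$
Substitution in \eqref{ansatz} shows that, at time $t-m\theta_j/2$,
$$\|x_j-x_0\|^2=R^2\rho_j^2\,\bigl(|H|^2+Z^2\bigr)(\theta_j,t).$$
As $R^3\nu^2=\omega_1^2$, it follows that
\begin{equation}\label{B0}
\cB_\tau=\frac12\sum_n(1+n\tau)^2a_n^2+\frac14\sum_qq^2\tau^2b_q^2+\E\bigl\langle(|H|^2+Z^2)^{-1/2}\bigr\rangle .
\end{equation}

The function $\Psi(s)=(1+s)^{-1/2}-1+s/2$ is positive for $s\ne0$, and equals $\frac38s^2+O(s^3)$. Parseval's identity and \eqref{EP} turn \eqref{B0} into the exact formula
\begin{equation}\label{B}
\cB_\tau=\frac32+\frac12\sum_nd_na_n^2+\frac14\sum_qe_qb_q^2+\E\bigl\langle\Psi(|H|^2+Z^2-1)\bigr\rangle,
\end{equation}
where
$$d_n=(1+n\tau)^2-\mu_{1+nm}^2,\qquad e_q=q^2\tau^2-\mu_{qk}^2 .$$
Note that $d_0=0$. For every $\tau$, the polygon is the point where $a_0=1$ and all other coefficients vanish, and its value is $3/2$. The functional is real-analytic in $\tau$ and in the loop, on the open set of collision-free loops.

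\subsection{Horizontal variations}

At the polygon, the linear part of $|H|^2+Z^2-1$ is
$$2(a_0-1)+2\sum_{n\ge1}(a_nP_{1+nm}+a_{-n}P_{1-nm})\cos nt .$$
By \eqref{EP} and \eqref{B}, the quadratic part of $\cB_\tau$ is therefore
\begin{equation}\label{hess}
\frac32(a_0-1)^2+\frac12\sum_{n\ge1}(a_n,a_{-n})\,M(n\tau,nm)\binom{a_n}{a_{-n}}+\frac14\sum_qe_qb_q^2,
\end{equation}
with
$$M(\Omega,l)=\begin{pmatrix}(\Omega+1)^2+\frac12\mu_{1+l}^2&\frac32(1-\mu_l^2)\\[2pt] \frac32(1-\mu_l^2)&(\Omega-1)^2+\frac12\mu_{1-l}^2\end{pmatrix}.$$

\begin{lemma}\label{block}
If $\Omega^2>1+|1-\mu_l^2|$, the matrix $M(\Omega,l)$ is positive definite.
\end{lemma}

\begin{proof}
Let $\beta=|1-\mu_l^2|$. By \eqref{EP} and the Cauchy--Schwarz inequality, $\beta\le\mu_{1+l}\mu_{1-l}$. By Cauchy--Schwarz again, the product of the diagonal entries is at least
$$\Bigl(\Omega^2-1+\frac12\mu_{1+l}\mu_{1-l}\Bigr)^2>\Bigl(\frac32\beta\Bigr)^2.\qedhere$$
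\end{proof}

\begin{proposition}\label{prop:hess}
\begin{enumerate}
\item[(i)] For $\tau=\mu_k$, the Hessian at the polygon is coercive on $\Lambda\cap\{b_1=0\}$. Its kernel in $\Lambda$ is the $b_1$-axis.
\item[(ii)] If $k=1$ and $\tau>1$, it is coercive on $\tilde\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Hessian is a compact perturbation of a coercive form, so it is enough to check each block of \eqref{hess}. In both cases $\tau\ge\mu_k\ge1$. By \eqref{sub}, $e_q>0$ for $q\ge2$. Also $e_1=0$ in case (i), and $e_1>0$ in case (ii).

If $nk\not\equiv0\pmod N$, then $\mu_{nk}\ge1$, and the condition of Lemma \ref{block} reads $n\tau>\mu_{nk}$. It holds for $n\ge2$ by \eqref{sub}, and for $n=1$ in case (ii). If $nk\equiv0\pmod N$, then $n\ge2$, and the condition reads $n^2\tau^2>2$, which is true.
\end{proof}

\paragraph{Remark} The purely imaginary horizontal eigenvalues $i\Omega\omega_1$ of the polygon are given by the real roots of the equations $\det M(\Omega,l)=0$ (compare \cite{Mo}). We have $\det M(\Omega,0)=\Omega^4-\Omega^2$, and Lemma \ref{block} gives $|\Omega|\le\mu_l$ for $l\not\equiv0$. So none of them exceeds the highest vertical frequency in modulus. This was observed numerically in \cite{CF} for $N\le30$.

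\section{Local continuation}

We prove Theorem \ref{thm:exist} by the Lyapunov--Schmidt method. Fix $b_1=\varepsilon$ small and $\tau$ near $\mu_k$. By Proposition \ref{prop:hess}(i), the equations for the remaining coefficients have a unique solution near the polygon. This solution is analytic in $(\varepsilon,\tau)$, and is a non-degenerate minimum in these coefficients.

By the symmetry $z\mapsto-z$, the $a_n$ are even in $\varepsilon$ and the $b_q$ are odd. As \eqref{hess} is block-diagonal, the $a_n$ differ from their values at the polygon by $O(\varepsilon^2)$, and $b_q=O(\varepsilon^3)$ for $q\ge3$.

Put $F=P_k^2$. Then
$$Z^2=\tfrac12\varepsilon^2F\,(1-\cos2t)+O(\varepsilon^4).$$
At order $\varepsilon^2$, only $a_0$ and $a_{\pm2}$ are therefore excited. We name their coefficients so as to treat both signs of $\eta$ at once:
$$a_0=1+\alpha\varepsilon^2+O(\varepsilon^4),\quad a_{2\eta}=c_+\varepsilon^2+O(\varepsilon^4),\quad a_{-2\eta}=-c_-\varepsilon^2+O(\varepsilon^4).$$
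Substitution in \eqref{B} gives the reduced function
\begin{equation}\label{f}
f(\varepsilon,\tau)=\frac32+\frac14(\tau^2-\mu_k^2)\varepsilon^2+T(\tau)\varepsilon^4+O(\varepsilon^6).
\end{equation}

To write $T=T(\mu_k)$, put $\kappa=\eta\mu_k$, so that $\kappa^2=\E F$, and
$$\Delta_\pm=(2\kappa\pm1)^2-\E P_{2k\pm1}^2 .$$
Introduce the quadratic form in four variables
\begin{multline}\label{Q}
\cQ(\alpha,c_+,c_-,e)=\frac12\Delta_+c_+^2+\frac12\Delta_-c_-^2+\frac3{32}\E(4\alpha+eF)^2\\
+\frac3{64}\E\bigl(4c_+P_{2k+1}+4c_-P_{2k-1}-eF\bigr)^2 .
\end{multline}
Its restriction to $e=0$ is part of \eqref{hess}, hence is positive definite. The terms of order $\varepsilon^4$ in \eqref{B} add up to $\cQ(\alpha,c_+,c_-,1)$, so
\begin{equation}\label{T}
T=\min_{\alpha,c_+,c_-}\cQ(\alpha,c_+,c_-,1).
\end{equation}

The equation $\partial_\varepsilon f=0$ splits into $\varepsilon=0$ and
$$\tau^2-\mu_k^2+8T(\tau)\varepsilon^2+O(\varepsilon^4)=0 .$$
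The latter has a unique solution $\tau(\varepsilon)$ near $\mu_k$, which is analytic and even. It gives the expansion of $\nu=1/\tau$ with
\begin{equation}\label{gamma}
\gamma=4T/\mu_k^2 .
\end{equation}
Along this curve $\partial_\varepsilon^2f=8T\varepsilon^2+O(\varepsilon^4)$, which gives the Morse index. Theorem \ref{thm:exist} is proved. \qed

\section*{TORSION AND MINIMIZATION}
\addcontentsline{toc}{section}{TORSION AND MINIMIZATION}

\section{The sign of the torsion}

\subsection{Positive torsion}

\begin{lemma}\label{dn}
If \eqref{M} holds and $\tau\ge\mu_k$, then $d_n>0$ for every even $n\neq0$.
\end{lemma}

\begin{proof}
Let $n\ge2$ be even. By \eqref{sub}, $\mu_{1+nm}\le1+\mu_{nk}<1+n\tau$. Since $\mu_{1-2m}=\mu_{2k-\eta}$, condition \eqref{M} gives
$$\mu_{1-nm}\le\mu_{1-2m}+(n-2)\mu_k<n\tau-1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}(a)]
For $\tau=\mu_k$ we have $\Delta_\pm=d_{\pm2\eta}$. Under \eqref{M}, all four terms of \eqref{Q} are thus non-negative. They cannot all vanish when $e=1$, because $F(\theta_1)\ne0$. Hence $T>0$.

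For $\eta=+1$ and $2\le k\le N/2$, condition \eqref{M} is the strict concavity of Lemma \ref{concave}, applied at the points $1$, $k$, $2k-1$.

Let $\eta=-1$. As $\mu_{2k+1}\le\mu_{2k}+1$, it is enough to have $2\mu_k-\mu_{2k}>2$. Now
$$4\mu_k^2-\mu_{2k}^2=4W,\qquad W:=\E\bigl(P_k^2\sin^2(k\theta/2)\bigr),$$
and $2\mu_k+\mu_{2k}<4k$. So it is enough to have $W\ge2k$.

Let $k\ge2$ and $J=[N/2k]$, so that $J(J+1)\ge N^2/8k^2$. Keep in $W$ only the indices $j$ and $N-j$ with $j\le J$. Using $2x/\pi\le\sin x\le x$ on $[0,\pi/2]$, we get
$$g_0W\ge\sum_{j=1}^J\frac{(2kj/N)^4}{(\pi j/N)^3}\ge\frac{k^2N}{\pi^3},\qquad g_0\le\sum_{j\le N/2}\frac N{2j}\le\frac N2\log2N .$$
Thus $W\ge2k^2/(\pi^3\log2N)$. This is at least $2k$ when $k\ge\pi^3\log2N$.
\end{proof}

\subsection{The maximal chains}

Let $k=1$ and $\eta=-1$. Then $\kappa=-1$, $F=P_1=1$, and $\E P_3=\mu_2^2-1$ by \eqref{EP}. The minimum in \eqref{T} has $\alpha=-1/4$. With $X=1-4c_-$ and $Y=4c_+$,
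$$64\,\cQ=(\mu_3^2+2)Y^2-6(\mu_2^2-1)XY+3X^2+16(1-X)^2 .$$
Minimizing in $Y$, and then in $X$, we obtain
\begin{equation}\label{gchain}
\gamma(N,1,-1)=\frac{w}{w+16},\qquad w=\frac{3f_N}{\mu_3^2+2},\qquad f_N=\mu_3^2+2-3(\mu_2^2-1)^2 .
\end{equation}
Here $w+16>0$, because $\cQ$ is positive definite on $e=0$. So $\gamma$ has the sign of $f_N$.

Put $x=C_0/\omega_1^2$ and $y=C_1/\omega_1^2$. By \eqref{g1} and \eqref{g2}, $\mu_2^2=4-x$ and $\mu_3^2=9-3x-y$. Hence
$$f_N=-16+15x-3x^2-y,\qquad \omega_1^2=\frac14\sum_{j=1}^{N-1}\frac1{\sin(\pi j/N)} .$$

\paragraph{From three to ten bodies} Direct evaluation gives the following values, rounded to the last digit shown.
$$\begin{array}{c|cccc}
N&x&y&f_N&\gamma\\ \hline
3&3&0&2&3/19\\
4&2.52241&0.43278&2.316&0.1264\\
5&2.23607&0.52786&2.013&0.0911\\
6&2.04233&0.54724&1.574&0.0639\\
7&1.90097&0.54407&1.129&0.0427\\
8&1.79236&0.53358&0.714&0.0256\\
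9&1.70574&0.52094&0.336&0.0116\\
10&1.63465&0.50813&-0.0046&-0.0002
\end{array}$$
In the units of \cite{CF} the torsion is $2\pi(2\pi/\omega_1)^{4/3}\gamma$. For $N=3,4,5,6$ this gives $16.59$, $9.48$, $5.37$ and $3.11$. These agree with the value $16.589$ and the lower bounds $9$, $5$, $3$ stated there.

\paragraph{Eleven bodies or more} The function $\phi(s)=1/\sin\pi s$ is convex on $(0,1)$, so
$$\phi\Bigl(\frac jN\Bigr)\le\frac{N-j}N\,\phi\Bigl(\frac j{N+1}\Bigr)+\frac jN\,\phi\Bigl(\frac{j+1}{N+1}\Bigr).$$
Summing over $j$ shows that $\omega_1^2/(N-1)$ increases with $N$. So does $\omega_1^2/N$.

For $N=11$ we have $\omega_1^2=4.4159\ldots>0.4\,N$. Hence, for all $N\ge11$,
$$x<\frac{2N/\pi}{0.4\,N}<1.6 .$$
Moreover $y/x=(1-3s)/(3-s)$ with $s=\tan^2(\pi/2N)<0.021$, so $y>0.3\,x$. Therefore
$$f_N<-16+14.7\,x-3x^2 .$$
The right-hand side increases on $[0,1.6]$ and equals $-0.16$ at $1.6$. This proves the first assertion of Theorem \ref{thm:torsion}(b).

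\subsection{Long waves}\label{long}

The functions $P_{2k\pm1}$ and $F$ are cosine polynomials with integer coefficients, of degree at most $k$. So $\cQ$ depends only on $\kappa$ and on the numbers
\begin{equation}\label{moments}
\E\cos l\theta=1-\frac{C_0+\dots+C_{l-1}}{g_0},\qquad 0\le l\le2k .
\end{equation}
Let $\cQ^\pm$ be the form obtained by replacing $\E$ with evaluation at $\theta=0$, and $\kappa$ with $\pm k$. We use the coordinates $(A,B,c_+,c_-)$, where
$$A=4\alpha+k^2e,\qquad B=4(2k+1)c_++4(2k-1)c_--k^2e .$$
In these coordinates,
\begin{equation}\label{Qpm}
\cQ^+=\frac3{32}A^2+\frac3{64}B^2,\qquad \cQ^-=\cQ^+-4kc_+^2+4kc_-^2 .
\end{equation}

Fix $k$, take $\eta=-1$, and let $N\to\infty$. Each $C_l$ is $O(N)$, while $g_0/N\to\infty$. Hence the numbers \eqref{moments} tend to 1, and $\cQ\to\cQ^-$. The vector with $e=1$ and $A=B=c_-=0$ has $c_+\ne0$, so $\cQ^-$ is negative on it. Thus $T<0$ for large $N$, and Theorem \ref{thm:torsion}(b) is proved. \qed

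\section{The torsion does not vanish}

For $\eta=-1$ and $k\ge2$, the torsion is negative when $N$ is large compared with $k$, and positive when $k\ge\pi^3\log2N$. In between, an estimate of its size cannot tell whether it vanishes. But $T$ is an algebraic number, and we may estimate one of its conjugates instead.

By parts (a) and (b) of Theorem \ref{thm:torsion}, we may assume
$$2\le k<\pi^3\log2N .$$
We write $O^*$ for any quantity bounded by $Kk^KN^{-2}$, with $K$ an absolute constant. Such a quantity tends to 0 as $N\to\infty$, uniformly in $k$.

Suppose that $T=0$. At the point where the minimum \eqref{T} is attained, the derivatives of $\cQ$ in $\alpha,c_\pm$ vanish. By Euler's identity, so does its derivative in $e$. Hence $\det\cQ=0$. This determinant is a polynomial with rational coefficients in $\kappa$ and the numbers \eqref{moments}. It is therefore enough to find an automorphism $\sigma$ of $\overline{\mathbb Q}$ for which the conjugate form $\cQ^\sigma$ is non-degenerate.

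\subsection{Choice of a conjugation}

Let $b=1$ if $N$ is even and $b=2$ if $N$ is odd, and put $\delta=b\pi/2N$. The integer $N-b$ is prime to $4N$. So there is an automorphism $\sigma$ which raises $e^{i\pi/2N}$ to the power $N-b$. Write $\sigma(i)=\chi i$, with $\chi=\pm1$. Then
$$\sigma(C_l)=\chi\tan(2l+1)\delta,\qquad \sigma(g_0)=\chi G,\qquad G:=\sum_{j=1}^{N-1}\frac{(-1)^{j+1}}{2\sin2j\delta}.$$

\begin{lemma}
There is $c>0$ such that $|G|\ge cN$ for all large $N$.
\end{lemma}

\begin{proof}
The terms of indices $j$ and $N-j$ are equal, and we group them.

If $N$ is even, we get an alternating sum whose terms decrease in modulus. So
$$G\ge\frac1{\sin(\pi/N)}-\frac1{\sin(2\pi/N)}\sim\frac N{2\pi}.$$

If $N$ is odd, $G=\sum_{j<N/2}(-1)^{j+1}/\sin(2\pi j/N)$. The terms with $j<N/4$ form an alternating sum with decreasing terms, of modulus at most $1/\sin(2\pi/N)\sim N/2\pi$. The other terms, read from the last one, also form such a sum. Its modulus is at least $1/\sin(\pi/N)-1/\sin(3\pi/N)\sim2N/3\pi$. As $2/3>1/2$, the lemma follows.
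\end{proof}

Thus $\vartheta=\delta/G$ is non-zero and is $O(N^{-2})$. By \eqref{moments}, for $l\le2k$,
$$\sigma(\E\cos l\theta)=1-\frac1G\sum_{i<l}\tan(2i+1)\delta=1-\vartheta\,(l^2+O^*).$$
For each of the cosine polynomials $P$ which occur in the coefficients of $\cQ$, this gives
\begin{equation}\label{Esigma}
\sigma(\E P)=P(0)+\vartheta\,\bigl(P''(0)+O^*\bigr).
\end{equation}
We have $P_l^2(0)=l^2$ and $(P_l^2)''(0)=-l^2(l^2-1)/6$. From $\kappa^2=\E P_k^2$ we deduce
\begin{equation}\label{ksigma}
\sigma(\kappa)=\pm\Bigl(k-\frac{\vartheta}{12}\,k(k^2-1)+\vartheta\,O^*\Bigr).
\end{equation}
We do not know which sign occurs, so we treat both.

\subsection{The two signs}

We use the coordinates $(A,B,c_+,c_-)$ of section \ref{long}. This change of coordinates and its inverse have rational entries bounded by a constant times a power of $k$.

\paragraph{The minus sign} Here $\cQ^\sigma=\cQ^-+O^*$. By \eqref{Qpm}, $\cQ^-$ is diagonal, with entries of modulus at least $3/64$. So $\cQ^\sigma$ is non-degenerate for large $N$.

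\paragraph{The plus sign} Here $\cQ^\sigma=\cQ^++\vartheta(\cQ_1+O^*)$, where the coefficients of $\cQ_1$ are bounded by a constant times a power of $k$. The kernel of $\cQ^+$ is the plane $A=B=0$, and we need $\cQ_1$ on this plane.

There, the two functions which are squared in \eqref{Q} are even in $\theta$ and vanish at $\theta=0$. Their squares vanish to order four, so by \eqref{Esigma} they do not contribute to $\cQ_1$. The remaining terms are given by \eqref{Esigma} and \eqref{ksigma}:
\begin{align*}
\sigma(\Delta_\pm)&=\vartheta\Bigl(\frac{(2k\pm1)^2\bigl((2k\pm1)^2-1\bigr)}6-\frac{(2k\pm1)k(k^2-1)}3+O^*\Bigr)\\
&=\vartheta\,\bigl(k(k\pm1)^2(2k\pm1)+O^*\bigr).
\end{align*}
The entries of $\cQ^\sigma$ which couple $(A,B)$ with $(c_+,c_-)$ all contain the factor $\vartheta$. Expanding the determinant, we get
$$\det\cQ^\sigma=\vartheta^2\Bigl(\frac3{32}\cdot\frac3{64}\cdot\frac14\,k^2(k^2-1)^2(4k^2-1)+O^*\Bigr).$$
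Since $k\ge2$, this is non-zero for large $N$. Theorem \ref{thm:torsion}(c) is proved. \qed

\section{Global minimizing properties}

We work either in $\Lambda$ with $\tau>1/2$, or in $\tilde\Lambda$ with $\tau>1$. In both cases no factor $1+n\tau$ vanishes.

\begin{lemma}\label{compact}
On a weakly closed set containing the polygon, $\cB_\tau$ attains its minimum. If $\tau_i\to\tau$, any sequence of minimizers of the $\cB_{\tau_i}$ has a subsequence which converges in $H^1$ to a minimizer of $\cB_\tau$.
\end{lemma}

\begin{proof}
The first two terms of \eqref{B0} are the square of a Hilbert norm. This norm is equivalent to the $H^1$ norm and depends continuously on $\tau$. The last term is positive, and weakly lower semicontinuous by Fatou's lemma. This gives existence.

It also shows that the minimizers of the $\cB_{\tau_i}$ are bounded. Comparing them with a fixed minimizer of $\cB_\tau$, we see that any weak limit minimizes $\cB_\tau$, and that the minimal values converge. Both parts of \eqref{B0} being lower semicontinuous, each of them converges. So the norms converge, and the convergence is strong.
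\end{proof}

\subsection{Families of absolute minimizers}

\begin{proof}[Proof of Theorem \ref{thm:min}(a)]
Let $\tau\ge\mu_k$. By Lemma \ref{dn} and \eqref{sub}, every term which follows $3/2$ in \eqref{B} is non-negative on $\Lambda$. If they all vanish, only $a_0$ and $b_1$ can be non-zero, and
$$a_0^2+b_1^2F(\theta_1)\sin^2t\equiv1 .$$
Hence $b_1=0$ and $a_0=\pm1$. This is the first assertion.

By Lemma \ref{compact}, for $\tau$ slightly less than $\mu_k$ all minimizers are $H^1$-close to the polygon or to its opposite. In particular they are collision-free solutions. They are not the polygon or its opposite, since now $e_1<0$. By Theorem \ref{thm:exist} they lie, up to the sign of $u$, on $S(N,k,\eta)$. As $\gamma>0$, this curve has exactly two points with the given $\nu$. They are $(u_\varepsilon,z_\varepsilon)$ and $(u_\varepsilon,-z_\varepsilon)$. The four loops $(\pm u_\varepsilon,\pm z_\varepsilon)$ have the same action.
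\end{proof}

\subsection{A jump of the constrained minimizers}

\begin{proof}[Proof of Theorem \ref{thm:min}(b)]
Put $h(t)=e^{-it}u(t)$, and relabel the bodies by $j\mapsto-j$. Yu's loops then become the motions \eqref{ansatz} with
$$(k,\eta)=(1,-1),\qquad \nu=\varpi-1 .$$
The interval $1<\varpi<2$ becomes $\tau>1$. The class $\cC$ becomes a weakly closed subset of $\tilde\Lambda$, invariant under scaling. It contains a neighbourhood of the polygon, and does not contain its opposite.

By \eqref{B0}, the value $\cB_\tau(u,z)$, when finite, is strictly increasing in $\tau\ge1$, unless $a_0$ is the only non-zero coefficient. Among the loops of $\cC$ of this last kind, the polygon is the only one with $\cB_\tau\le3/2$.

For large $\tau$, all the $d_n$ with $n\ne0$ and all the $e_q$ are positive. By \eqref{B}, $\min_\cC\cB_\tau$ is then $3/2$.

On the other hand, $T<0$ because $N\ge10$. By \eqref{f}, there is a loop arbitrarily close to the polygon, hence in $\cC$, with $\cB_1<3/2$. For this loop, $\cB_\tau<3/2$ when $\tau$ is slightly larger than 1.

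The set of $\tau>1$ such that $\min_\cC\cB_\tau<3/2$ is open. By what precedes, it is an interval $(1,\tau_c)$ with $1<\tau_c<\infty$. At $\tau_c$ the polygon is a minimizer. For $\tau>\tau_c$ it is the only one, by strict monotonicity.

By Proposition \ref{prop:hess}(ii), there is a ball around the polygon on which $\cB_\tau\ge3/2$ for all $\tau$ near $\tau_c$. For $\tau$ slightly less than $\tau_c$, the minimizers lie outside this ball. This proves the discontinuity. By Lemma \ref{compact}, they accumulate on a second minimizer of $\cB_{\tau_c}$. We take $\varpi_c=1+1/\tau_c$.
\end{proof}

\subsection{Choreographies in the inertial frame}

\begin{proof}[Proof of Corollary \ref{cor:choreo}]
We use the criterion of \cite{CF}. Let $\nu=r/s$ be in lowest terms, with $s\equiv mr\pmod N$. As $r$ is invertible modulo $s$, there is an integer $l$ such that $r(m+lN)\equiv s\pmod{sN}$. Put $t_1=2\pi(m+lN)/N$. Then $e^{i\nu t_1}=e^{2\pi i/N}$, and \eqref{ansatz} gives
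$$x_{j+1}(t)=x_j(t+t_1)\qquad\text{for all }j .$$
The motion is periodic, so it is a simple choreography.

Such values of $\nu$ are dense in $\R_+$. Indeed, take for $r$ a large prime not dividing $N$, and let $s\equiv mr\pmod N$ run through the positive integers prime to $r$. Consecutive values of $s/r$ then differ by at most $2N/r$.

If $\gamma\neq0$, the function $\nu(\varepsilon)$ is analytic and non-constant. So the corresponding values of $\varepsilon$ are dense.

Finally, let $\varepsilon\ne0$ and $\nu\notin\Z$. The horizontal coordinate of body 0, its complex conjugate, and the vertical coordinate are non-zero. Their frequencies lie in $\nu+2\Z$, $-\nu+2\Z$ and $1+2\Z$ respectively. These three sets are disjoint and do not contain 0. Hence the curve described by the bodies lies in no plane. The list of families with $\gamma\ne0$ comes from Theorem \ref{thm:torsion}.
\end{proof}

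The same argument applies along any analytic arc which continues $S(N,k,\eta)$, however far from the polygon: if $\gamma\ne0$, the choreographies are dense in it.

\end{document}
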